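# On wavelet eigenanalysis with a growing number of scaling laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the eigenvalues of a wavelet random matrix measure when the number $r$ of scaling laws grows. The Hurst matrix is arbitrary, the measurements may be noisy and non-Gaussian, and $r$ may be proportional to the number of wavelet coefficients. We prove dimension-free upper and lower bounds for the distance between the wavelet log-spectrum and the distribution of Hurst exponents. They show that sampling repulsion is negligible to first order, and that the only obstruction to consistency is the instability of the spectrum of the Hurst matrix. For a sample of size $n$, wavelet eigenanalysis is consistent at all polynomial scales if and only if this spectrum is stable at resolution $n^{-o(1)}$. At slowly growing scales it recovers the real marginal of a Brown measure, which need not be the Hurst distribution. No estimator is uniformly consistent if stability is only assumed at resolution $n^{-\gamma}$, however small $\gamma>0$. The main tool is a two-sided Gearhart–Prüss inequality for all the singular values of a matrix exponential.

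## 1 Introduction

At a dyadic scale $a$, the *wavelet transform* of a $p$-variate series $Y$ and its *wavelet random matrix* are
$$
D(a,k)=\sum_{\ell}Y(\ell)\,\widetilde h_{a,ak-\ell},\qquad W(a)=\frac1{n_a}\sum_{k=1}^{n_a}D(a,k)D(a,k)^*. \tag{1.1}
$$
Here $\widetilde h_{a,\cdot}$ is a wavelet filter, and $n_a\sim n/a$ coefficients are available from $n$ observations. We consider measurements
$$
Y(t)=PX(t)+Z(t), \tag{1.2}
$$
where $P$ is an unknown $p\times r$ matrix and $Z$ is noise. The latent process $X$ is *operator self-similar*, at least to second order: $\{X(ct)\}$ has the covariance of $\{c^HX(t)\}$ for every $c>0$. The real parts $h_1\ge\dots\ge h_r$ of the eigenvalues of the *Hurst matrix* $H$ are its scaling exponents. Their empirical distribution $\pi_H$ is the *Hurst distribution*. *Wavelet eigenanalysis* estimates $h_q$ by
$$
\widehat h_q=\frac{\log\lambda_q(W(a))}{2\log a}-\frac12\quad\text{truncated to }[0,1],\qquad q=1,\dots,r, \tag{1.3}
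$$
with eigenvalues in decreasing order. We write $\widehat\pi$ for the empirical distribution of these estimates.

The method was introduced in fixed dimension by Abry and Didier (2018). Abry, Boniece, Didier and Wendt (2024) justified it for growing $p$, fixed $r$, and a diagonalizable $H$ with real eigenvalues. They posed the case $r\to\infty$ as an open problem, and pointed to eigenvalue repulsion as a force that may distort the observed exponents.

Abry, Didier, Orejola and Wendt (2024) proved that $\widehat\pi$ is consistent for noiseless mixtures of independent fractional Brownian motions, with finitely many distinct exponents and $r=p=o(\sqrt{n_a})$. They asked whether this extends to $r/n_a\to0$, to $r/n_a\to c>0$, to general Hurst distributions, to dependent components, and to non-Gaussian processes.

In this paper we give a first-order theory that covers all of these situations. The answer is governed by a modulus $\omega_H(\eta)$, defined in (2.5). It measures how far the bulk of the spectrum of $H$ spreads when singular values of $H-z$ below $\eta$ cannot be resolved. For a metric $d$ of weak convergence and every $\eta\in(0,1]$, we prove that
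$$
\omega_H(a^{-2})-\frac{\log2+\rho}{\log a}\;\le\; d(\widehat\pi,\pi_H)\;\le\;\omega_H(\eta)+\frac{\log(4/\eta)+\rho}{\log a}. \tag{1.4}
$$
The term $\rho$ collects the effects of sampling, mixing and noise. It stays bounded for broad classes of finite-variance processes as long as $r/n_a\le c<1$. Neither $r$ nor $\|H\|$ appears in the constants.

Proportional dimension, continuous Hurst distributions and non-Gaussianity are therefore harmless. Dependence between components can be harmful. There are Gaussian examples, with real and simple Hurst eigenvalues, in which $\widehat\pi$ converges to the wrong law (Example 4.1). We also show that the stability threshold $\eta=n^{-o(1)}$ in (1.4) cannot be improved by any estimator.

The matrix theory behind (1.4) has several antecedents.

- In fixed dimension, the singular values of high powers of a matrix reveal the moduli of its eigenvalues (Yamamoto 1967). In a II$_1$ factor they reveal the Brown measure (Brown 1986; Haagerup and Schultz 2009).
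- The role of small singular values in the gap between eigenvalues and Brown measure goes back to Girko (1984). See also Śniady (2002), Tao and Vu (2010), and Guionnet, Wood and Zeitouni (2014).
- The Gearhart–Prüss theorem bounds the *largest* singular value of $e^{tA}$ in terms of the resolvent (Prüss 1984; Helffer and Sjöstrand 2010).

Our Proposition 5.1 bounds every product of top singular values, assumes no spectral gap, and has a converse. To our knowledge it is new. Its proof borrows the periodic boundary value problem of Prüss and time cutoffs in the spirit of Helffer and Sjöstrand. It also uses the total logarithmic size of Nevanlinna (2000), and averaging over a twisted boundary condition, as in Molinari (2009).

Section 2 sets out the framework, Section 3 states the results, and Section 4 gives examples. Section 5 contains the main proofs and Section 6 lists open problems. Auxiliary material is in the appendices.

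## 2 Framework

### 2.1 Notation

Singular values $\sigma_1\ge\sigma_2\ge\cdots$ are in decreasing order, and $\|\cdot\|$ is the spectral norm. We write $\operatorname{Re}A=(A+A^*)/2$ and
$$
\mathsf S(A)=\sum_q\log^+\sigma_q(A).
$$
The eigenvalue distribution of $A$ is $\nu_A$. The potential of a measure $\nu$ on $\mathbb C$ is $U_\nu(z)=\int\log|z-w|\,\nu(dw)$. For probability measures on $\mathbb R$, let
$$
\Phi_\mu(h)=\int(x-h)_+\,\mu(dx),\qquad d(\mu,\mu')=\sup_{0\le h\le1}|\Phi_\mu(h)-\Phi_{\mu'}(h)|.
$$
For measures on $[0,1]$, the Wasserstein distance satisfies $d\le W_1\le\sqrt{2d}$. The second inequality follows from Cauchy–Schwarz and $\int(F')^2=-\int F\,d(\mu-\mu')$, where $F=\Phi_\mu-\Phi_{\mu'}$. Thus $d(\widehat\pi,\pi_H)\to0$ if and only if $r^{-1}\sum_q|\widehat h_q-h_q|\to0$.

### 2.2 Measurements

We observe (1.2) at $t=1,\dots,n$. All of $p,r,a,P,H$ may depend on $n$. The basic example of $X$ is operator fractional Brownian motion (ofBm; Didier and Pipiras 2011). This is the centered Gaussian process with
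$$
\mathbb EX(t)X(s)^*=\int_{\mathbb R}(e^{itx}-1)(e^{-isx}-1)f(x)\,dx,
$$
where $f(x)=x^{-H-1/2}\mathcal A\,x^{-H^*-1/2}$ for $x>0$, and $f(-x)=\overline{f(x)}$.

For $0<\varepsilon\le1/4$, let $\mathcal G_\varepsilon$ be the class of ofBms with
$$
\varepsilon I\preceq\operatorname{Re}H\preceq(1-\varepsilon)I,\qquad \varepsilon I\preceq\mathcal A\preceq\varepsilon^{-1}I.
$$
In this class,
$$
\varepsilon\min\{|x|^{-1},|x|^{-3}\}\,I\preceq f(x)\preceq\varepsilon^{-1}\max\{|x|^{-1-2\varepsilon},|x|^{-3+2\varepsilon}\}\,I. \tag{2.1}
$$

### 2.3 Wavelet random matrices and assumptions

Define $W_X(a)$ and $W_Z(a)$ as in (1.1), and put
$$
\widehat B=a^{-H-1/2}\,W_X(a)\,a^{-H^*-1/2},\qquad v_Z=\frac1r\sum_{q\le r}\lambda_q(W_Z(a)),
$$
$$
\rho=\frac1r\sum_{q\le r}|\log\sigma_q(P)|+\frac1{2r}\sum_{q\le r}|\log\lambda_q(\widehat B)|+\log\big(1+\sqrt{v_Z/a}\,\big). \tag{2.2}
$$

**Assumption (A1).** $0\preceq\operatorname{Re}H\preceq I$, $a\ge8$, and $P$ and $\widehat B$ have rank $r$.

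**Assumption (A2).** As $n\to\infty$, $a\to\infty$ and $\rho=o_{\mathbb P}(\log a)$.

Assumption (A2) is verified in Section 4.1. The condition on $H$ in (A1) is only a choice of coordinates. Indeed, let $X$ be mean-square continuous, nondegenerate and operator self-similar, with stationary increments and $X(0)=0$. Choose coordinates in which $\int_0^\infty e^{-t}\mathbb EX(t)X(t)^*dt=I$. For each vector $u$, the spectral representation of the variogram of $\langle u,X\rangle$ gives
$$
|c^{H^*}u|^2=\int_0^\infty e^{-t}\,\mathbb E\langle u,X(ct)\rangle^2dt=bc^2+\int\frac{c^2x^2}{1+c^2x^2}\,m(dx)
$$
for some $b\ge0$ and some positive measure $m$. The logarithmic derivative of the right side in $\log c$ lies in $[0,2]$. At $c=1$, this says that $0\preceq\operatorname{Re}H\preceq I$.

### 2.4 Spectral instability

For $\eta>0$, consider
$$
\frac1r\sum_q\log\max\{\sigma_q(H-z),\eta\}=\frac1r\max_{0\le k\le r}\log\big(\eta^{r-k}\|\wedge^k(H-z)\|\big). \tag{2.3}
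$$
This function is subharmonic, and it equals $U_{\nu_H}(z)$ for $|z|>\|H\|+\eta$. It is therefore the potential of a probability measure $\nu_H^\eta$ with the same mean as $\nu_H$. Let $\pi^\eta_H$ be the real marginal of $\nu_H^\eta$. By Lemma B.1,
$$
\Delta_H(\eta,h):=\frac1{2\pi r}\int_{\mathbb R}\sum_q\log^+\frac{\eta}{\sigma_q(H-h-i\xi)}\,d\xi=\Phi_{\pi_H^\eta}(h)-\Phi_{\pi_H}(h). \tag{2.4}
$$
The *instability modulus* of $H$ is the nondecreasing function
$$
\omega_H(\eta)=\max_{0\le h\le1}\Delta_H(\eta,h)=d(\pi_H^\eta,\pi_H). \tag{2.5}
$$
If $H$ has an eigenvector matrix with condition number $\kappa$, then (2.4) gives $\omega_H(\eta)\le\kappa\eta/\pi$. The modulus can be small even when $\kappa$ is large.

## 3 Main results

### 3.1 Behavior of wavelet eigenvalues

The first theorem is non-asymptotic and holds for every realization of the data.

**Theorem 3.1.** *Assume (A1). For all $h\in[0,1]$ and $\eta\in(0,1]$,*
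$$
\Delta_H(a^{-2},h)-\frac{\log2+\rho}{\log a}\le\Phi_{\widehat\pi}(h)-\Phi_{\pi_H}(h)\le\Delta_H(\eta,h)+\frac{\log(4/\eta)+\rho}{\log a}. \tag{3.1}
$$
*In particular, (1.4) holds.*

We call $\widehat\pi$ *consistent* if $d(\widehat\pi,\pi_H)\to0$ in probability. In the next theorem $H=H(n)$ is deterministic. Random Hurst matrices are handled by conditioning.

Recall that the Brown measure of an element $\mathfrak h$ of a tracial von Neumann algebra is the probability measure with potential $\tau(\log|\mathfrak h-z|)$.

**Theorem 3.2.** *Assume (A1), and assume (A2) at the scales considered.*

*(i) If $\omega_H(a^{-\gamma})\to0$ for every $\gamma>0$, then $\widehat\pi$ is consistent. If $\widehat\pi$ is consistent, then $\omega_H(a^{-2})\to0$. Hence $\widehat\pi$ is consistent at all the scales $a\asymp n^\gamma$, $0<\gamma<\gamma_0$, if and only if*
$$
\omega_H(n^{-\gamma})\to0\quad\text{for every }\gamma>0. \tag{3.2}
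$$

*(ii) Suppose that $\|H\|$ is bounded and that $H$ converges in $*$-moments to $\mathfrak h$. Let $\beta$ be the real marginal of the Brown measure of $\mathfrak h$. There is a sequence $a_0(n)\to\infty$ such that $\widehat\pi\to\beta$ weakly in probability whenever $a\le a_0(n)$. If also $\pi_H\to\beta$, then no upper restriction on $a$ is needed.*

**Remark 3.1.** The repulsion of sample eigenvalues enters (3.1) only through $\rho$. When $\rho$ is bounded, it contributes $O(1/\log a)$. The distortion that can survive is deterministic. Since $\Delta_H\ge0$, it always spreads the exponents apart. Part (ii) is a joint-limit counterpart of the theorem of Haagerup and Schultz (2009), which our proof does not use.

### 3.2 Consequences for statistical inference

The next theorem shows that the stability condition belongs to the problem and not to the method. We take $P=I$ and $Z=0$. An estimator is any measurable function $\widetilde\pi$ of $X(1),\dots,X(n)$ with values in the probability measures on $[0,1]$. Its risk is $\mathbb E\,d(\widetilde\pi,\pi_H)$. The filters satisfy assumption (W) of Appendix A.

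**Theorem 3.3.** *(i) Let $r\le n$ and $n\ge n_0(\varepsilon)$. For every $X\in\mathcal G_\varepsilon$ there is $X'\in\mathcal G_{\varepsilon/2}$, with the same $\mathcal A$ and with $\|H'-H\|\le2n^{-5}$, such that every estimator has risk at least*
$$
\tfrac12\,\omega_H(n^{-8})-C_\varepsilon/n
$$
*at $X$ or at $X'$.*

*(ii) Let $16\log_2n\le r\le n^{1-c}$ for some $c>0$, and let $\mathcal G_\varepsilon(\eta,\delta)=\{X\in\mathcal G_\varepsilon:\omega_H(\eta)\le\delta\}$.*

- *If $\eta_n\le1$, $\log(1/\eta_n)=o(\log n)$ and $\delta_n\to0$, then the risk of $\widehat\pi$ at $a\asymp n^{c/2}$ tends to zero uniformly over $\mathcal G_\varepsilon(\eta_n,\delta_n)$.*
- *For every $\gamma>0$ there is $\delta_n\to0$ such that the minimax risk over $\mathcal G_\varepsilon(n^{-\gamma},\delta_n)$ stays bounded away from zero.*

**Remark 3.2.** Part (i) applies to each individual Hurst matrix. Suppose that some estimator, using $n$ observations, has risk at most $\delta$ at all Hurst matrices within $2n^{-5}$ of $H$. Then $\omega_H(n^{-8})\le2\delta+O(1/n)$. By (1.4) and Proposition 4.1, $\widehat\pi$ has risk at most $3\delta+O(1/\log n)$ at $H$, using $a\asymp n^{8/\delta}$ and $O(n^{1+8/\delta})$ observations. In this sense, whatever can be learned about $\pi_H$ from polynomially many observations can be learned by wavelet eigenanalysis.

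Consistency of the exponents also yields consistency of the directions. Let $\mathcal T$ be the sum of the generalized eigenspaces of $H$ for eigenvalues with real part at least $h$. The orthogonal complement of $P\mathcal T$ is the fractional cointegration space at level $h$.

**Corollary 3.1.** *Assume (A1) and (A2). Suppose that $\widehat\pi$ is consistent and that $\pi_H$ converges to a law with no atom at $h\in(0,1)$. Let $\Pi$ be the orthogonal projection onto $P\mathcal T$. Let $\widehat\Pi$ be the orthogonal projection onto the eigenvectors of $W(a)$ with $\widehat h_q\ge h$. Then $\|\widehat\Pi-\Pi\|_F^2=o_{\mathbb P}(r)$.*

## 4 Examples

### 4.1 Gaussian and non-Gaussian processes

We say that $X$ is of *linear type* if $X(t)-X(t-1)=\sum_s\Psi_s\,\epsilon_{t-s}$ with $\sum_s\|\Psi_s\|_F^2<\infty$. The entries of the vectors $\epsilon_t$ are i.i.d., with mean zero, variance one and finite differential entropy $e_0$. No higher moment is required.

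**Proposition 4.1.** *Assume (W), and let $r\le c\,n_a$ with $c<1$. Suppose that $X$ belongs to $\mathcal G_\varepsilon$, or is of linear type with the covariance of a member of $\mathcal G_\varepsilon$. Then*
$$
\mathbb E\sum_q|\log\lambda_q(\widehat B)|\le Cr,
$$
*where $C$ depends only on $\varepsilon$, $c$, $e_0$ and the constant in (W).*

For the noise, $v_Z\le\min\{\|W_Z(a)\|,\operatorname{tr}W_Z(a)/r\}$. Thus $v_Z=O_{\mathbb P}(a)$ if $\|W_Z(a)\|=O_{\mathbb P}(1)$. The same holds if $p=O(ra)$ and the wavelet coefficients of the coordinates of $Z$ have bounded second moments. The noise may depend on $X$.

If, in addition, the singular values of $P$ are bounded above and below, then $\rho=O_{\mathbb P}(1)$.

### 4.2 Hurst matrices

If $H$ has eigenvector condition number $n^{o(1)}$, then (3.2) holds. This covers independent and correlated components with any Hurst distribution on $[\varepsilon,1-\varepsilon]$. Diagonalizability alone is not enough.

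**Example 4.1 (the wrong limit).** Let $S$ be the nilpotent shift, and let
$$
H=\tfrac12I+bS+b'S^*,\qquad 0<b'<b,\quad b+b'<\tfrac12.
$$
The eigenvalues are real and simple. As $r\to\infty$, $\pi_H$ tends to the arcsine law with center $1/2$ and radius $2\sqrt{bb'}$. However, under (A2) and $\log a=o(r)$, $\widehat\pi$ tends to the arcsine law with radius $b+b'$.

If $r/\log n\to\infty$, this happens at every scale satisfying (A2). In that case $\liminf\omega_H(n^{-8})>0$, so Theorem 3.3(i) applies when $r\le n$. The sensitivity of these matrices is classical (Reichel and Trefethen 1992).

**Example 4.2 (a semicircle law).** Let $H=\frac12I+b\,r^{-1/2}\Xi$, where $\Xi$ has i.i.d. standard real Gaussian entries and $0<b<1/\sqrt8$. Then $H$ converges in $*$-moments to a shifted circular element, and (A1) holds for $H$ with probability tending to one. By the circular law and Theorem 3.2(ii), $\widehat\pi$ converges to the semicircle law on $[\frac12-b,\frac12+b]$ at every scale satisfying (A2).

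Every Hurst matrix becomes stable after a small random perturbation.

**Proposition 4.2.** *Let $H=H_0+\delta r^{-1/2}\Xi$, with $H_0$ deterministic and $\Xi$ as above. For $0<\eta\le\delta\le1$ and $L\ge1$,*
$$
\mathbb E\big[\omega_H(\eta)\,\mathbf 1_{\{\|H\|\le L\}}\big]\le CL(\eta/\delta)^{1/5},
$$
*with an absolute constant $C$.*

Take $\eta=\delta(\log a)^{-5}$ in (1.4). For bounded $\|H\|$ and $\rho$, the error is then
$$
O_{\mathbb P}\Big(\frac{\log(1/\delta)+\log\log a}{\log a}\Big),
$$
whatever $H_0$ and $r$ are.

## 5 Proofs of the main results

Throughout, $t=\log a$. Let $h_q(a)=t^{-1}\log\sigma_q(e^{tH})$, and let $\mu_a$ be the empirical distribution of these numbers. Under (A1), they lie in $[0,1]$.

### 5.1 Proving Theorem 3.1

We first compare $\widehat\pi$ with $\mu_a$, and then $\mu_a$ with $\pi_H$. The second comparison is the main step, and it rests on the following inequality.

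**Proposition 5.1.** *Let $A$ be a complex $r\times r$ matrix with $\operatorname{Re}A\preceq I$, and let $t\ge2$. Put*
$$
\Lambda=\sum_q(\Re\lambda_q(A))_+,\qquad \mathcal J(\eta)=\frac1{2\pi}\int_{\mathbb R}\mathsf S\big(\eta(i\xi-A)^{-1}\big)\,d\xi.
$$
*Then, for $0\le k\le r$ and $\eta>0$,*
$$
\sum_{q\le k}\log\sigma_q(e^{tA})\le t\big(\Lambda+\mathcal J(\eta)\big)+k\log(4/\eta). \tag{5.1}
$$
*Conversely,*
$$
\mathsf S(e^{tA})\ge t\big(\Lambda+\mathcal J(e^{-2t})\big)-r\log2. \tag{5.2}
$$

**Proof of Theorem 3.1.** Let $D$ be the matrix with columns $D(a,k)/\sqrt{n_a}$. We can write
$$
D=Pa^{H+1/2}G+N,\qquad GG^*=\widehat B,\quad NN^*=W_Z(a).
$$
We use two standard inequalities (Bhatia 1997, Chapters III and IV). The Gelfand–Naimark majorization gives, for invertible matrices,
$$
\sum_q|\log\sigma_q(AB)-\log\sigma_q(B)|\le\sum_q|\log\sigma_q(A)|,
$$
and likewise for $BA$. Mirsky's inequality gives
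$$
\sum_{q\le r}|\sigma_q(D)-\sigma_q(D-N)|\le\sum_{q\le r}\sigma_q(N)\le r\sqrt{v_Z}.
$$

Let $\chi(x)$ be $t^{-1}\log x-1/2$ truncated to $[0,1]$, so that $\widehat h_q=\chi(\sigma_q(D))$. Then
$$
t\,|\chi(x)-\chi(y)|\le\min\big\{|\log x-\log y|,\ \log(1+|x-y|/\sqrt a)\big\}.
$$
The nonzero singular values of $D-N$ are those of $(P^*P)^{1/2}a^{H+1/2}\widehat B^{1/2}$. Apply the first inequality twice, and the second together with Jensen's inequality. This gives
$$
\frac1r\sum_q|\widehat h_q-h_q(a)|\le\frac\rho t. \tag{5.3}
$$

Now take $A=H-hI$ in Proposition 5.1. We have
$$
\mathsf S(e^{tA})=rt\,\Phi_{\mu_a}(h),\qquad \Lambda=r\,\Phi_{\pi_H}(h),\qquad \mathcal J(\eta)=r\,\Delta_H(\eta,h).
$$
In (5.1), let $k$ be the number of singular values of $e^{tA}$ above one. We obtain
$$
\Delta_H(a^{-2},h)-\frac{\log2}t\le\Phi_{\mu_a}(h)-\Phi_{\pi_H}(h)\le\Delta_H(\eta,h)+\frac{\log(4/\eta)}t. \tag{5.4}
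$$
Together, (5.3) and (5.4) prove (3.1). ∎

### 5.2 Proving Proposition 5.1

The idea is to represent one solution operator in two ways. In the Fourier basis it is a direct sum of resolvents of $A$. In the time domain it is built from $M=e^{tA}$. Note that $\|e^{sA}\|\le e^s$ for $s\ge0$.

**(a) The solution operator.** Let $\theta\in[0,2\pi)$ be such that $e^{i\theta}$ is not an eigenvalue of $M$, and put $\zeta=e^{-i\theta}$. For $\phi\in L^2([0,t];\mathbb C^r)$, let $x=\mathcal R_\theta\phi$ solve
$$
x'=Ax+\phi,\qquad x(t)=e^{i\theta}x(0).
$$
The functions $e^{i\xi_ls}$, with $\xi_l=(\theta+2\pi l)/t$ and $l\in\mathbb Z$, form an orthogonal basis. In this basis, $\mathcal R_\theta=\bigoplus_l(i\xi_l-A)^{-1}$. Hence
$$
\frac1{2\pi}\int_0^{2\pi}\mathsf S(\eta\mathcal R_\theta)\,d\theta=t\,\mathcal J(\eta). \tag{5.5}
$$
Variation of constants gives
$$
\mathcal R_\theta=\mathcal V+\mathcal E\,(e^{i\theta}-M)^{-1}\mathcal F, \tag{5.6}
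$$
where
$$
\mathcal V\phi(s)=\int_0^se^{(s-u)A}\phi(u)\,du,\qquad \mathcal Ev(s)=e^{sA}v,\qquad \mathcal F\phi=\mathcal V\phi(t).
$$
Finally, Jensen's formula gives
$$
\frac1{2\pi}\int_0^{2\pi}\log|\det(I-\zeta M)|\,d\theta=t\Lambda. \tag{5.7}
$$

**(b) The upper bound.** Define
$$
\mathcal Iv(s)=e^{sA}v\,\mathbf 1_{[0,1]}(s),\qquad \mathcal Ox=\int_{t-1}^te^{(t-s)A}x(s)\,ds.
$$
Both operators have squared norm at most $\int_0^1e^{2s}ds<4$. We have $\mathcal F\mathcal I=M$, and $\mathcal V\mathcal Iv(s)=e^{sA}v$ for $s\ge1$. Since $t\ge2$, (5.6) yields
$$
\mathcal O\,\mathcal R_\theta\,\mathcal I=M(I-\zeta M)^{-1}=:K(\zeta).
$$
Therefore $\sigma_q(K(\zeta))\le4\sigma_q(\mathcal R_\theta)$ for every $q$.

Let the columns of $U$ and $V$ be the top $k$ left and right singular vectors of $M$. Consider the polynomial
$$
Q(\zeta)=\det\begin{pmatrix}I-\zeta M&V\\-U^*M&0\end{pmatrix}=\det(I-\zeta M)\,\det\big(U^*K(\zeta)V\big).
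$$
It satisfies $Q(0)=\prod_{q\le k}\sigma_q(M)$. On the unit circle,
$$
\log|Q(\zeta)|\le\log|\det(I-\zeta M)|+k\log(4/\eta)+\mathsf S(\eta\mathcal R_\theta).
$$
By subharmonicity, $\log|Q(0)|$ is at most the average of the left side. With (5.5) and (5.7), this proves (5.1).

**(c) The lower bound.** Let $\eta=e^{-2t}$. We have $\|\mathcal V\|\le e^t$ and $\|\mathcal E\|\|\mathcal F\|\le e^{2t}/2$. The second term of (5.6) has rank at most $r$. Hence $\sigma_q(\eta\mathcal R_\theta)\le1$ for $q>r$. For $q\le r$,
$$
\sigma_q(\eta\mathcal R_\theta)\le\tfrac12+\tfrac12\sigma_q\big((I-\zeta M)^{-1}\big)\le\max\big\{1,\sigma_q\big((I-\zeta M)^{-1}\big)\big\}.
$$
Since $\log|\det T|+\mathsf S(T^{-1})=\mathsf S(T)$ for invertible $T$,
$$
\log|\det(I-\zeta M)|+\mathsf S(\eta\mathcal R_\theta)\le\mathsf S(I-\zeta M)\le\mathsf S(M)+r\log2.
$$
Averaging over $\theta$ proves (5.2). ∎

### 5.3 Proving Theorem 3.2 and Corollary 3.1

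**Proof of Theorem 3.2.** Part (i) follows from (1.4) with $\eta=a^{-\gamma}$, and from the monotonicity of $\omega_H$.

For part (ii), fix $\eta$. The potentials (2.3) converge pointwise to $\tau(\log\max\{|\mathfrak h-z|,\eta\})$. By Lemma B.1, $\pi_H^\eta$ has a weak limit $\beta^\eta$. As $\eta\downarrow0$, the limiting potentials decrease to the potential of the Brown measure, so $\beta^\eta\to\beta$. The law $\beta$ is supported in $[0,1]$, because $0\le\operatorname{Re}\mathfrak h\le1$.

The upper bound in (3.1) and (2.4) now give $\Phi_{\widehat\pi}\le\Phi_\beta+o_{\mathbb P}(1)$, uniformly on $[0,1]$.

Choose $\eta_n\to0$ slowly enough that $\pi_H^{\eta_n}\to\beta$, and set $a_0=\eta_n^{-1/2}$. For $a\le a_0$, the lower bound in (3.1) gives $\Phi_{\widehat\pi}\ge\Phi_\beta-o_{\mathbb P}(1)$. If $\pi_H\to\beta$, the same conclusion holds for every $a$, because $\Delta_H\ge0$. ∎

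**Proof of Corollary 3.1.** Consistency and (5.3) give $\sum_q|h_q(a)-h_q|=o(r)$.

The space $V=\mathcal T^\perp$ is invariant under $H^*$. Let $k$ be its dimension, and list the singular values of $a^{H^*}|_V$ as $a^{\gamma_1}\le\dots\le a^{\gamma_k}$. Interlacing gives $\gamma_i\ge h_{r+1-i}(a)$. The determinant gives $\sum_i\gamma_i=\sum_{i\le k}h_{r+1-i}$. Hence
$$
\sum_{i\le k}|\gamma_i-h_{r+1-i}|\le2\sum_q|h_q(a)-h_q|=o(r).
$$

Fix $\delta>0$. All but $o(r)$ of the $\gamma_i$ are at most $h+\delta$. By (A2), all but $o_{\mathbb P}(r)$ singular values of each of $P$, $G$ and $N/\sqrt a$ are at most $a^\delta$. The range of $I-\Pi$ is $\{u:P^*u\in V\}$. It therefore has a subspace of codimension $o_{\mathbb P}(r)$ on which
$$
|D^*u|\le2a^{1/2+h+3\delta}|u|.
$$

Let $\widehat\Pi'$ project onto the eigenvectors with $\widehat h_q>h+4\delta$. On this subspace, $|\widehat\Pi'u|\le2a^{-\delta}|u|$. Thus
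$$
\operatorname{tr}\widehat\Pi(I-\Pi)\le r\,\widehat\pi([h,h+4\delta])+o_{\mathbb P}(r).
$$
Since $h$ is not an atom of the limit, letting $\delta\to0$ shows that this trace is $o_{\mathbb P}(r)$. The ranks of $\Pi$ and $\widehat\Pi$ also differ by $o_{\mathbb P}(r)$. Finally,
$$
\|\widehat\Pi-\Pi\|_F^2=2\operatorname{tr}\widehat\Pi(I-\Pi)+\operatorname{tr}\Pi-\operatorname{tr}\widehat\Pi. \qquad∎
$$

### 5.4 Proving Theorem 3.3

Both lower bounds use the two-point inequality. If two sample laws are at total variation distance $\mathrm{TV}$, then every estimator has risk at least
$$
\tfrac12(1-\mathrm{TV})\,d(\pi_H,\pi_{H'}) \tag{5.8}
$$
under one of them. By Lemma B.2, $\mathrm{TV}\le C_\varepsilon n^4\|f-f'\|_*$, where
$$
\|f\|_*=\int_{\mathbb R}\min\{x^2,1\}\,\|f(x)\|\,dx.
$$

**Proof of part (i).** We first find a complex perturbation that realizes the instability, and then replace it by a real one. Put $\eta=n^{-8}$, and choose $h$ attaining the maximum in (2.5).

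Let $E=r\eta\,\Omega$, where $\Omega$ has independent entries uniform on the unit circle. Then $\|E\|\le n^{-6}$. For $R=(H-z)^{-1}$, the polynomial $\det(I+ER)$ has degree at most one in each entry of $\Omega$. Up to sign, its coefficients are the $k\times k$ minors of $R$ multiplied by $(r\eta)^k$.

Iterating the identity $\mathbb E\log|\alpha+\alpha'e^{i\theta}|=\log\max\{|\alpha|,|\alpha'|\}$ shows that $\mathbb E\log|\det(I+ER)|$ is at least the logarithm of the modulus of each coefficient. For every $k$, some $k\times k$ minor has modulus at least $r^{-k}\|\wedge^kR\|$. Hence
$$
\mathbb E\log|\det(I+ER)|\ge\mathsf S(\eta R).
$$
In other words, the potential of $\mathbb E\nu_{H+E}$ dominates that of $\nu_H^\eta$. The two measures have the same mean. By Lemma B.1, some realization of $E$ satisfies
$$
\Phi_{\pi_{H+E}}(h)\ge\Phi_{\pi_H}(h)+\omega_H(\eta).
$$

Write $E=E_1+iE_2$ with real matrices $E_1,E_2$, and let $u(w)=\Phi_{\pi_{H+E_1+wE_2}}(h)$. The function $u$ is continuous, and it is subharmonic by the representation (5.7). On the upper half-disc of radius $n$, we have $0\le u\le2$. Seen from $i$, the circular arc has harmonic measure $\frac4\pi\arctan(1/n)\le2/n$. So some real $w\in[-n,n]$ satisfies $u(w)\ge u(i)-4/n$.

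The real matrix $H'=H+E_1+wE_2$ satisfies
$$
\|H'-H\|\le2n^{-5},\qquad d(\pi_H,\pi_{H'})\ge\omega_H(\eta)-4/n.
$$
For large $n$ it defines a member of $\mathcal G_{\varepsilon/2}$. Duhamel's formula gives
$$
\|x^{-H}-x^{-H'}\|\le\|H-H'\|\,|\log x|\max\{x^{-\varepsilon/2},x^{-1+\varepsilon/2}\}.
$$
Hence $\|f-f'\|_*\le C_\varepsilon n^{-5}$, and (5.8) finishes the proof. ∎

**Proof of part (ii).** The first claim follows from (1.4) and Proposition 4.1.

For the second, we attach a skew-symmetric chain to an almost perfect absorber, an idea taken from absorbing boundary conditions (Engquist and Majda 1977). Cutting the chain far from the absorber changes a positive fraction of the exponents. The data cannot detect the cut.

**(a) Construction.** Put
$$
\vartheta=\min\{1,(\gamma/15)^2\},\qquad \ell=\lceil5\log_2n\rceil,\qquad k=\lceil\vartheta\ell\rceil.
$$
Let $K_m=(S-S^*)/2$ on $\mathbb R^m$, with first basis vector $e$. Let $T$ be one half of the cyclic shift $b_l\mapsto b_{l+1}$ on $\mathbb R^k$, with indices modulo $k$. For $|z|<1$, write
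$$
x(z)=\tfrac12\big(z+\sqrt{1+z^2}\big)=\sum_{l\ge0}c_lz^l,\qquad |c_l|\le\tfrac12.
$$
Set $u=-\sum_{l<k}c_l2^{-l-1}b_{-l-1}$, so that $|u|\le1$. Expanding the resolvent of $T$ gives
$$
g(z):=u^*(z-T)^{-1}b_0=\frac{\sum_{l<k}c_lz^l}{1-(2z)^k}. \tag{5.9}
$$
Define
$$
A_2=\begin{pmatrix}K_{2\ell}&eu^*\\b_0e^*&T\end{pmatrix}.
$$
Let $A_1$ be the same matrix with $K_{2\ell}$ replaced by $K_\ell\oplus K_\ell$. Both have norm at most $2$, trace zero, and size $2\ell+k\le16\log_2n$ for large $n$. The Hurst matrices $H_j=\frac12I+A_j/8$, with $\mathcal A=I$, define members of $\mathcal G_{1/4}\subseteq\mathcal G_\varepsilon$.

**(b) The two processes are indistinguishable.** The matrix $J=A_j+A_j^*$ does not depend on $j$. Its range is supported on the absorber and the first site of the chain. Each multiplication by $A_j$ extends the support by at most one site. Thus $A_1^lJ=A_2^lJ$ for $l<\ell$, and
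$$
\|(e^{sA_1}-e^{sA_2})J\|\le8\sum_{l\ge\ell}\frac{(2|s|)^l}{l!}\le8\cdot2^{-\ell}e^{4|s|}.
$$
The curves $\Gamma_j(s)=e^{sA_j}e^{sA_j^*}$ agree at $s=0$, and $\Gamma_j'(s)=e^{sA_j}Je^{sA_j^*}$. It follows that
$$
\|\Gamma_1(s)-\Gamma_2(s)\|\le3\cdot2^{-\ell}e^{6|s|}.
$$
The spectral densities are $f_j(x)=|x|^{-2}\Gamma_j(-\frac18\log|x|)$. Therefore $\|f_1-f_2\|_*\le C2^{-\ell}\le Cn^{-5}$.

**(c) Their Hurst distributions differ.** Let $N_j$ be the block diagonal part of $A_j$, which is normal. Let $R_m(z)=e^*(z-K_m)^{-1}e$. Schur's formula gives
$$
\det(z-A_j)=\det(z-N_j)\,F_j(z),\qquad F_j=1-g\,R_{j\ell}.
$$
For $|z|<1/2$, put $v=\operatorname{arcsinh}z$ and $\varrho=-e^{-2v}$. Then $x=e^v/2$, and $\Re v$ has the sign of $\Re z$. The determinants $D_m=\det(z-K_m)$ satisfy $D_m=zD_{m-1}+D_{m-2}/4$, with characteristic roots $x$ and $\varrho x$. Since $R_m=D_{m-1}/D_m$,
$$
x\,R_m=\frac{1-\varrho^m}{1-\varrho^{m+1}}. \tag{5.10}
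$$
Fix $z$ off the imaginary axis and off the circle $|z|=1/2$, and let $n\to\infty$. By (5.9) and (5.10), there are three cases.

- If $|z|>1/2$, then $g\to0$ and $|R_m|\le1/|\Re z|$. So $F_j\to1$.
- If $|z|<1/2$ and $\Re z<0$, then $|\varrho|>1$. So $F_j\to1-1/\varrho\ne0$.
- If $|z|<1/2$ and $\Re z>0$, then $|\varrho|<1$ and $g/x=1+(2z)^k(1+o(1))$. So
$$
F_j=(1-\varrho)\varrho^{j\ell}(1+o(1))-(2z)^k(1+o(1)).
$$

Thus, for almost every $z$, $-\ell^{-1}\log|F_j(z)|\to\varphi_j(z)$. The limit vanishes outside the right half-disc, and inside it
$$
\varphi_j(z)=\min\Big\{\vartheta\log\frac1{|2z|},\ 2j\,\Re v\Big\}. \tag{5.11}
$$
The set where the two terms in (5.11) agree is null, since their difference is harmonic and nonconstant.

The potentials of $\nu_{N_1}$ and $\nu_{N_2}$ have a common limit $U_0$ almost everywhere. By Lemma B.1, $\nu_{A_j}$ converges to a centered measure $\nu_j$ with potential $U_0-\varphi_j/(2+\vartheta)$ almost everywhere.

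We have $\varphi_2\ge\varphi_1$, with strict inequality on an open set next to the imaginary axis. By (B.1) and Fubini's theorem, $\nu_1$ and $\nu_2$ have different real marginals. Hence $d(\pi_{H_1},\pi_{H_2})$ has a positive limit.

**(d) Both matrices are stable.** The matrix $A_j-N_j$ has rank two. By the Woodbury formula, at each fixed $z$ as in (c),
$$
\|(z-A_j)^{-1}\|\le C(z)\big(1+1/|F_j(z)|\big).
$$
For $|z|<1/2$ we have $|v|\le2|z|$, so
$$
\varphi_j(z)\le\min\{\vartheta/|2z|,\ 8|z|\}\le2\sqrt\vartheta.
$$
Also, $e^\ell=O(n^{7.3})$ and $14.6\sqrt\vartheta<\gamma$. So, at almost every point, the resolvent of $H_j$ eventually has norm below $n^\gamma$.

At such a point, the potentials of $\nu_{H_j}^{n^{-\gamma}}$ and $\nu_{H_j}$ eventually coincide. By Lemma B.1, the two measures have the same limit. Hence $\omega_{H_j}(n^{-\gamma})\to0$.

**(e) Passing to dimension $r$.** Take the direct sum of as many copies of $H_j$ as fit in dimension $r$, and complete it with $\frac12I$. The copies occupy at least half of the coordinates. The norm $\|f_1-f_2\|_*$ is unchanged, and the modulus increases by at most $n^{-\gamma}$. Thus $\mathrm{TV}=O(1/n)$, the Hurst distributions remain separated, and both moduli tend to zero. Let $\delta_n$ be the larger modulus and apply (5.8). ∎

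## 6 Conclusion and open problems

With a growing number of scaling laws, wavelet eigenanalysis at scale $a$ sees the spectrum of the Hurst matrix at a resolution that is polynomial in $1/a$. It recovers the Hurst distribution when that spectrum is stable at resolution $n^{-o(1)}$. No method can do so uniformly under stability at any fixed polynomial resolution.

Our results are of first order, and they treat $r$ as known, which includes the case $r=p$. Three questions remain.

1. What are the fluctuations of $\widehat\pi$ when $r\to\infty$?
2. Does the threshold in Theorem 3.3(ii) change if the Hurst eigenvalues are known to be real?
3. Inequality (5.1) also applies when $k=o(r)$. Is there a converse with error $O(k)$? It would describe the extreme wavelet eigenvalues.

## Appendix A. Assumptions on the wavelet filters

Put $w_a(y)=a^{-1}\big|\sum_\ell\widetilde h_{a,\ell}\,e^{-iy\ell/a}\big|^2$.

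**Assumption (W).** The filters are real and have support of length $O(a)$. Moreover,
$$
\sum_{l=0}^{a-1}w_a(y+2\pi l)=1,\qquad w_a(y)\le C_\psi\min\{y^4,y^{-2}\}\quad\text{for }|y|\le\pi a.
$$

The identity expresses orthonormality of the shifted filters. The bound holds for compactly supported wavelets with at least two vanishing moments and $|\widehat\psi(x)|=O(|x|^{-\alpha})$ for some $\alpha>1$ (Moulines, Roueff and Taqqu 2007, (78)). Assumption (W) enters only through Proposition 4.1.

## Appendix B. Auxiliary statements

**Lemma B.1.** *(i) Let $\nu,\nu'$ be compactly supported probability measures on $\mathbb C$ with equal means and real marginals $\mu,\mu'$. Then*
$$
\Phi_\mu(h)-\Phi_{\mu'}(h)=\frac1{2\pi}\int_{\mathbb R}(U_\nu-U_{\nu'})(h+i\xi)\,d\xi. \tag{B.1}
$$
*(ii) If probability measures $\nu_n$ are supported in a fixed compact set and $U_{\nu_n}\to U$ almost everywhere, then $\nu_n$ converges weakly to a measure whose potential equals $U$ almost everywhere.*

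*Proof.* (i) Uniformly for $w$ in a compact set,
$$
\frac1{2\pi}\int_{-L}^L\log\frac{|h+i\xi-w|}{|\xi|}\,d\xi\to\frac{|\Re w-h|}2\qquad\text{as }L\to\infty.
$$
Integrate against $\nu-\nu'$, and use $x_+=(|x|+x)/2$. The integral in (B.1) converges because its integrand is $O(\xi^{-2})$.

(ii) The potentials are bounded in $L^2_{\rm loc}$, so they converge in $L^1_{\rm loc}$. Every weak limit point of $\nu_n$ therefore has potential $U$ almost everywhere. A measure is determined by its potential. ∎

**Lemma B.2.** *Let $r\le n$ and $X\in\mathcal G_\varepsilon$, and let $X'$ be another $r$-variate ofBm. The laws of their first $n$ observations satisfy $\mathrm{TV}\le C_\varepsilon n^4\|f-f'\|_*$.*

*Proof.* Let $\Sigma,\Sigma'$ be the covariance matrices of the $n$ increments. For $v=(v_1,\dots,v_n)$, extended by zero, put $\widehat v(x)=\sum_sv_se^{-isx}$. Then
$$
v^*\Sigma v=\int_{\mathbb R}|1-e^{ix}|^2\,\widehat v(x)^*f(x)\,\widehat v(x)\,dx.
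$$
Restrict the integral to $[2\pi,4\pi]$ and use (2.1). This gives
$$
v^*\Sigma v\ge c_\varepsilon\sum_s|v_s-v_{s-1}|^2\ge c_\varepsilon|v|^2/n^2.
$$
Since $|\widehat v|^2\le n|v|^2$, we also have $\|\Sigma-\Sigma'\|\le4n\|f-f'\|_*$. The matrices have size $nr\le n^2$, so
$$
\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\|_F\le C_\varepsilon n^4\|f-f'\|_*.
$$
If the left side is at most $1/2$, its square bounds the Kullback–Leibler divergence, and Pinsker's inequality applies. Otherwise the claim is trivial. ∎

## Appendix C. Proofs: Section 4

**Proof of Proposition 4.1.** Let $m=n_a$, and let $\Gamma$ be the $r\times m$ matrix with columns $a^{-H-1/2}D_X(a,k)$. Then $\widehat B=\Gamma\Gamma^*/m$. By the scaling of $f$, these columns form a stationary sequence with spectral density
$$
F(y)=\sum_{l\in\mathbb Z}w_a(y+2\pi l)\,f(y+2\pi l).
$$
By (2.1), the bound $w_a\le1$, and the bound $w_a(y)\le C_\psi y^4$ near zero, we have $F\preceq CI$.

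For a constant $L$ depending only on $C_\psi$, the frequencies with $1/L\le|y+2\pi l|\le L$ carry total weight at least $1/2$. Thus (2.1) also gives $F\succeq C^{-1}I$. So the covariance of $\Gamma$ is bounded above and below. In particular, $\mathbb E\operatorname{tr}\widehat B\le Cr$.

Next, the differential entropy of $\Gamma$ is at least $-Crm$. This is immediate in the Gaussian case. For linear type, we use the inequality of Zamir and Feder (1993). It states that if $\mathcal M$ has full row rank $N$ and $\epsilon$ has independent entries of entropy $e_0$, then
$$
\operatorname{Ent}(\mathcal M\epsilon)\ge Ne_0+\tfrac12\log\det\mathcal M\mathcal M^*.
$$
It extends to infinite sums by truncation, because adding an independent remainder cannot decrease entropy. It applies here because the filters sum to zero, so $\Gamma$ is a linear function of the increments.

Let $b=(m-r+1)/4$. Consider the density on $r\times m$ matrices proportional to
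$$
\det(yy^*)^{-b}\,e^{-\|y\|_F^2/2}.
$$
By Bartlett's decomposition, its normalizing constant is
$$
(2\pi)^{rm/2}\prod_{i=1}^r\mathbb E(\chi^2_{m-i+1})^{-b}\le(2\pi)^{rm/2}\big(\mathbb E(\chi^2_{4b})^{-b}\big)^r\le(2\pi)^{rm/2}(C/b)^{br}.
$$
The last step is Stirling's formula. Gibbs' inequality now gives
$$
-Crm\le\operatorname{Ent}(\Gamma)\le b\,\mathbb E\log\det\Gamma\Gamma^*+Crm+br\log(C/b).
$$
Since $b\ge(1-c)m/4$, it follows that $\mathbb E\log\det\widehat B\ge-Cr$. The inequality $|\log x|\le2x-\log x$ finishes the proof. ∎

**Proof of the claims in Example 4.1.** The eigenvalues of $H$ are $\frac12+2\sqrt{bb'}\cos(q\pi/(r+1))$, $q=1,\dots,r$.

Let $H^\circ$ be the circulant matrix obtained by replacing $S$ with the cyclic shift. It is normal, and $\pi_{H^\circ}$ tends to the arcsine law of radius $b+b'$. Both matrices have norm at most one, and $H-H^\circ$ has rank at most two.

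Truncate both exponential series at degree $L=\lceil5t\rceil$. The truncations differ by a matrix with range in $\sum_{l<L}H^l\operatorname{ran}(H-H^\circ)$, hence of rank at most $2L$. Each remainder has norm at most $e^{-2L}e^{e^2t}\le e^{-t}$.

All singular values of both exponentials are at least one. By interlacing,
$$
d(\mu_a,\pi_{H^\circ})=O(t/r+e^{-t}).
$$
With (5.3), this gives the limit of $\widehat\pi$. For the last claim, apply the upper bound in (5.4) with $\eta=n^{-8}$ and any $t$ such that $\log n\ll t\ll r$. ∎

**Proof of Proposition 4.2.** Fix $z\in\mathbb C$. Let $s_1\le\dots\le s_r$ be the singular values of $(H-z)/\delta$, in increasing order.

Let $\Pi$ be a complex orthogonal projection of rank $l$. Then $(\Pi+\overline\Pi)/2\succeq\Pi/2$ has at least $l$ eigenvalues that are at least $1/2$. By Anderson's inequality, the squared distance from a row of $(H-z)/\delta$ to an independent subspace of codimension $l$ stochastically dominates $\chi_l^2/(2r)$.

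Delete $l-1$ rows, where $l\ge3$ and $2l-1\le r$. We use the negative second moment identity (Tao and Vu 2010, Lemma A.4). It says that the sum of the inverse squared singular values equals the sum of the inverse squared distances from each row to the span of the others. With interlacing, it gives
$$
l\,\mathbb E s_{2l-1}^{-2}\le\frac{2r^2}{l-2}.
$$
Hence $\mathbb Es_j^{-2}\le Cr^2/j^2$ for $j\ge5$. Without deleting any row, the same identity gives $\mathbb Es_1^{-1/2}\le Cr^{5/4}$.

Put $\theta=\eta/\delta$. By Jensen's inequality,
$$
\mathbb E\sum_j\log^+\frac\theta{s_j}\le8\log\big(1+C\theta^{1/2}r^{5/4}\big)+\frac12\sum_{j\ge5}\log\Big(1+\frac{C\theta^2r^2}{j^2}\Big)\le Cr\theta^{2/5}.
$$
By (2.4), $\Delta_H(\eta,\cdot)$ is nonnegative and $1$-Lipschitz. So $\omega_H(\eta)^2\le\int_{\mathbb R}\Delta_H(\eta,h)\,dh$. When $\|H\|\le L$, only points with $|z|\le L+1$ contribute to this integral. Therefore
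$$
\mathbb E\big[\omega_H(\eta)^2\,\mathbf 1_{\{\|H\|\le L\}}\big]\le CL^2\theta^{2/5},
$$
and the claim follows from Cauchy–Schwarz. ∎
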